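\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmInt}{Theorem}
\renewcommand{\thethmInt}{\Alph{thmInt}}
\numberwithin{equation}{section}

\newcommand{\K}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ho}[1]{\mathrm{Ho}(#1)}
\newcommand{\cA}{\mathbf{A}}
\newcommand{\cB}{\mathbf{B}}
\newcommand{\cK}{\mathbf{K}}
\newcommand{\cX}{\mathbf{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dgCat}{\mathbf{dgCat}}
\newcommand{\ACat}{\mathbf{A}_\infty\mathbf{Cat}}
\newcommand{\ACatc}{\ACat^{\mathbf{c}}}
\newcommand{\ACatx}{\ACat^{\times}}
\newcommand{\Hqe}{\Ho{\dgCat}}
\newcommand{\Q}[1]{#1/{\approx}}
\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\Func}{\mathbf{Fun}^{\mathbf{c}}}
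\newcommand{\dgFun}{\mathbf{dgFun}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\fE}{\mathsf{E}}
\newcommand{\fF}{\mathsf{F}}
\newcommand{\fG}{\mathsf{G}}
\newcommand{\fK}{\mathsf{K}}
\newcommand{\fL}{\mathsf{L}}
\newcommand{\fM}{\mathsf{M}}
\newcommand{\fN}{\mathsf{N}}
\newcommand{\fS}{\mathsf{S}}
\newcommand{\fT}{\mathsf{T}}
\newcommand{\fV}{\mathsf{V}}
\newcommand{\fW}{\mathsf{W}}
\newcommand{\fY}{\mathsf{Y}}

\begin{document}

\title[Localizations and internal Homs via the bar resolution]{Localizations of $A_\infty$ categories and internal Homs via the bar resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Canonaco, Ornaghi and Stellari over a field: dg categories, strictly unital $A_\infty$ categories and cohomologically unital $A_\infty$ categories have equivalent homotopy categories, and $A_\infty$ functors compute the internal Homs. Both results come from the bar resolution of a functor, which supplies a calculus of fractions and an evaluation dg functor. Two of the original assertions about strictly unital functors are known to need a correction in the presence of zero objects. We determine exactly when the statement about internal Homs holds in its original form.
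\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Enhancements of triangulated categories over a field $\K$ live in one of three categories,
\[
\dgCat\subset\ACat\subset\ACatc.
\]
The first consists of dg categories and dg functors, the second of strictly unital $A_\infty$ categories and functors, and the third of cohomologically unital ones. If $\CC$ is any of them, we write $\Ho{\CC}$ for its localization at the quasi-equivalences.

Morphisms in a localization are zigzags, and one would like to replace them by single functors. The cohomologically unital $A_\infty$ functors $\cA\to\cB$ are the objects of an $A_\infty$ category $\Func(\cA,\cB)$. We write $\fF\approx\fG$ when $\fF$ and $\fG$ are isomorphic in $H^0(\Func(\cA,\cB))$. Canonaco, Ornaghi and Stellari stated in \cite[Theorem A]{COS1} that the three localizations and the quotients $\Q{\ACatc}$ and $\Q{\ACat}$ are all equivalent.

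As they later pointed out \cite{COS2}, the assertion about $\Q{\ACat}$ needs a correction. An object $x$ of a strictly unital $A_\infty$ category $\cA$ is a \emph{zero object} if $\id_x=0$, and it is \emph{contractible} if $\id_x$ vanishes in $H^0(\cA)$. Strictly unital functors preserve zero objects, whereas quasi-equivalences cannot tell them from contractible ones. Let $\ACatx\subset\ACat$ be the full subcategory of categories without zero objects. We prove every true assertion of \cite[Theorem A]{COS1}, and we both refute and repair the remaining one.

\begin{thmInt}\label{thm:A}
The inclusions $\dgCat\subset\ACat\subset\ACatc$ induce equivalences
\[
\Hqe\cong\Ho{\ACat}\cong\Ho{\ACatc}.
\]
These categories are equivalent to $\Q{\ACatc}$ and to $\Q{\ACatx}$. They are not equivalent to $\Q{\ACat}$.
\end{thmInt}

The second main result of \cite{COS1} is a claim of Kontsevich: the internal Hom in $\Hqe$ is the full dg subcategory $\Fun(\cA,\cB)\subset\Func(\cA,\cB)$ of strictly unital functors. Here too zero objects intervene. Call a pair $(\cA,\cB)$ of strictly unital $A_\infty$ categories \emph{exceptional} if $\cA$ has a zero object, while $\cB$ has a contractible object but no zero object.

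\begin{thmInt}\label{thm:B}
For dg categories $\cA_1$, $\cA_2$, $\cA_3$ there is a bijection
\[
\Hqe(\cA_1\otimes\cA_2,\cA_3)\cong\Hqe(\cA_1,\Func(\cA_2,\cA_3)),
\]
natural in the three variables. In particular, the symmetric monoidal category $\Hqe$ is closed. The dg category $\Fun(\cA_2,\cA_3)$ can replace $\Func(\cA_2,\cA_3)$ as internal Hom if and only if $(\cA_2,\cA_3)$ is not exceptional.
\end{thmInt}

Thus \cite[Theorem B]{COS1} is proved as stated in all the cases where it is true, for instance whenever the identities of $\cA_2$ are non-zero.

One construction gives both theorems. The bar resolution turns an $A_\infty$ functor $\fN\colon\cA\to\cB$ between dg categories into a dg functor $\fS\fN\colon\cA\to\widehat\cB$, where $\cB\to\widehat\cB$ is a quasi-equivalence. This yields a calculus of fractions in all three localizations at once, and Theorem~\ref{thm:A} follows. Moreover, $\fS\fN$ depends on $\fN$ as a dg functor, so $\fS$ can be read as an evaluation dg functor
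\[
\Func(\cA,\cB)\otimes\cA\longrightarrow\widehat\cB.
\]
The unit and the counit of the bar resolution then show that evaluation is inverse to currying, which gives Theorem~\ref{thm:B}.

\subsection*{Related work}

The proof in \cite{COS1} uses enveloping dg categories, the homotopy theory of \cite{LH}, the $A_\infty$ multifunctors of \cite{BLM}, a comparison of bar constructions of tensor products, and Hinich's results on derivations \cite{Hi}. It is corrected and extended to commutative rings in \cite{COS2}, again through the bar--cobar adjunction and multifunctors. There the internal Hom is described by unital functors, and by strictly unital ones when the source has split units. That paper also shows that the natural comparison with $\Q{\ACat}$ fails, and expects that $\Q{\ACat}$ and $\Hqe$ are not equivalent; Theorem~\ref{thm:A} confirms this. Holstein and Lazarev \cite{HL} derive Kontsevich's claim, for categories without zero objects, from a monoidal model structure on curved coalgebras and categorical Koszul duality. For $\infty$-categorical versions see \cite{Pa,Tan,COS2,Jo}. Several of these works go beyond \cite{COS1}; here we stay with homotopy categories over a field.

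We use none of this machinery, nor model structures, minimal models or To\"en's theorem. Only the definitions are taken from the literature. The tools, which we prove in the form needed, are classical. The Yoneda lemma and the invertibility of quasi-equivalences are in \cite{Fu,LH,Ly,Se}, and our proof of the former uses the contraction of \cite[Section 2]{Se}. For bar resolutions of $A_\infty$ modules see \cite{LH,Ke,AL}. The path object comes from \cite{Dr,Tab}; its use for $A_\infty$ natural transformations is due to Genovese \cite{Ge} and is also a step in \cite{COS1}.

Closest in spirit to our proof are the descriptions of the internal Hom by quasi-representable bimodules \cite{To,CS}, and the comparisons of such bimodules with $A_\infty$ functors outlined by Drinfeld \cite{Dr} and pursued by Faonte \cite{Fa}. The contribution of this paper is to use the bar resolution directly, as a source of fractions and as an evaluation functor. One then never has to compare a functor of two variables with a functor on a tensor product, except for dg functors, where there is nothing to prove.

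\subsection*{Plan of the paper}

Section~\ref{sec:prel} fixes the notation and proves the Yoneda lemma, a lifting result and the properties of the bar resolution. Theorem~\ref{thm:A} is the union of Theorems~\ref{thm:loc} and~\ref{thm:strict} in Section~\ref{sec:loc}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:hom}.

\subsection*{Notation and conventions}

Everything is linear over a field $\K$, so tensor products, products and $\Hom$ preserve quasi-isomorphisms of complexes. Differentials have degree $1$. Dg and $A_\infty$ categories are small, except for the dg category $\Mod(\cB)$ of right dg $\cB$-modules. From Section~\ref{sec:yoneda} on, all $A_\infty$ categories and functors are cohomologically unital. A quasi-equivalence is a functor that is a quasi-isomorphism on morphism complexes and essentially surjective on $H^0$.

\section{Preliminaries on $A_\infty$ categories and functors}\label{sec:prel}

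\subsection{$A_\infty$ categories, functors and transformations}

For a graded quiver $\cA$ let $C_\cA=\bigoplus_{n\ge0}C^n_\cA$ be the tensor cocategory on $\cA[1]$. The space $C^n_\cA(x,y)$ is spanned by the \emph{words} $w=[a_n|\cdots|a_1]$ of $n$ composable morphisms leading from $x$ to $y$, and $|w|=\sum(|a_i|-1)$. Each object $x$ has an empty word $\emptyset_x$. Concatenation is denoted by $|$, and sums involving $w',w''$ (or $w',w'',w'''$) run over the splittings of $w$, empty factors included. The degree $1$ map $\pi\colon C_\cA\to\cA$ sends $[a]$ to $a$ and kills words of length different from $1$.

An $A_\infty$ structure is a degree $1$ map $m\colon C_\cA\to C^1_\cA$, zero on empty words, such that
\[
b(w)=\sum(-1)^{|w'|}\,w'|m(w'')|w'''
\]
satisfies $b^2=0$. Differential and composition are defined by $m[a]=-[da]$ and $m[a|a']=(-1)^{|a|}[aa']$.

A \emph{prefunctor} $\fF\colon\cA\to\cB$ is a map on objects together with degree $0$ maps $f\colon C_\cA(x,y)\to C^1_\cB(\fF x,\fF y)$ that vanish on empty words. We identify it with the cofunctor $w\mapsto\sum f(w_1)|\cdots|f(w_r)$, where $w=w_1|\cdots|w_r$. It is determined by $\tau_\fF:=\pi\fF$, and we put $\fF^1(a):=\tau_\fF[a]$. It is an $A_\infty$ functor if $b\fF=\fF b$.

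A \emph{prenatural transformation} $\theta\colon\fF\to\fG$ is a family of linear maps $C_\cA(x,y)\to\cB(\fF x,\fG y)$. Its \emph{components} are $\theta_x:=\theta(\emptyset_x)$. When $\cB$ is a dg category, set
\begin{gather}
\partial\theta=d\theta-(-1)^{|\theta|}\theta b,\qquad
(\theta*\theta')(w)=\sum(-1)^{|\theta'||w'|}\theta(w')\theta'(w''),\notag\\
D\theta=\partial\theta+\tau_\fG*\theta-(-1)^{|\theta|}\theta*\tau_\fF.\label{eq:D}
\end{gather}
Then $\partial$ is a square-zero derivation of $*$, and $\partial\pi+\pi*\pi=0$. Hence every prefunctor satisfies
\begin{equation}\label{eq:MC}
\partial\tau_\fF+\tau_\fF*\tau_\fF=-\pi(b\fF-\fF b),
\end{equation}
and it is an $A_\infty$ functor exactly when this vanishes. The dg category $\Func(\cA,\cB)$ has prenatural transformations as morphisms, with composition $*$ and differential $D$. If $\cA$ is also a dg category, it contains the usual dg category $\dgFun(\cA,\cB)$ of dg functors and graded natural transformations, the latter being extended by zero to non-empty words. We call these transformations \emph{strict}.

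For an arbitrary $\cB$, the $A_\infty$ category $\Func(\cA,\cB)$ and the composition $A_\infty$ functors $\fG_*$ and $\fK^*$, attached to $\fG\colon\cB\to\cB'$ and $\fK\colon\cA'\to\cA$, are defined in \cite[Sections 1d and 1e]{Se}. We need only the following features of the definitions, which hold up to the signs relating different conventions. The transformations that vanish on words of length less than $n$ form a subcomplex, and the successive quotients are
\begin{equation}\label{eq:gr}
\prod_{x,y}\Hom\bigl(C^n_\cA(x,y),\cB(\fF x,\fF'y)\bigr),
\end{equation}
where $C^n_\cA$ carries the length-preserving part of $b$. The functor $\fG_*$ respects this filtration and acts on \eqref{eq:gr} by composition with $\fG^1$. Finally, $(\fK^*\theta)_x=\theta_{\fK x}$.

Consider complexes $\prod_{n\ge0}\Gamma_n$ filtered by subcomplexes $\prod_{n\ge p}\Gamma_n$. A filtered chain map between them is a quasi-isomorphism if it is one on each quotient $\Gamma_n$, because a cocycle of its cone can be killed one component at a time. We refer to this as the \emph{filtration argument}.

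Suppose now that $\cA$ and $\cB$ are strictly unital. A word is \emph{degenerate} if one of its letters is an identity; thus $m$ kills degenerate words of length different from $2$. A prefunctor $\fF$ is \emph{strictly unital} if $\tau_\fF[\id_x]=\id_{\fF x}$ and $\tau_\fF$ kills longer degenerate words. Such prefunctors are closed under composition. A prenatural transformation is \emph{normalized} if it kills degenerate words.

\begin{lem}\label{lem:deg}
Let $\fF,\fG\colon\cA\to\cB$ be strictly unital prefunctors. Then $\pi(b\fF-\fF b)$ kills degenerate words. If $\cB$ is a dg category and $\theta\colon\fF\to\fG$ is normalized of degree $0$, then $D\theta$ is normalized.
\end{lem}

\begin{proof}
Let $w=u|[\id]|u'$. The terms of $bw$ in which the displayed identity does not survive as a letter are
\[
-(-1)^{|u|}\,u|u'\quad(\text{if }u\ne\emptyset)\qquad\text{and}\qquad(-1)^{|u|}\,u|u'\quad(\text{if }u'\ne\emptyset).
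\]
The other terms are degenerate of length at least $2$. If $u$ and $u'$ are non-empty, the two terms cancel, and everything else in $\pi(b\fF-\fF b)(w)$ and in $D\theta(w)$ is zero. If $u=\emptyset$ (respectively $u'=\emptyset$), the missing term is supplied by left (respectively right) composition with an identity of $\cB$, which occurs in $\pi b\fF$ and in $\tau_\fG*\theta-\theta*\tau_\fF$. For $w=[\id]$ the first claim is just $d(\id)=0$.
\end{proof}

\subsection{The Yoneda functor}\label{sec:yoneda}

\begin{prop}\label{prop:yoneda}
For every $A_\infty$ category $\cA$ there are a dg category $\cA^\natural$ with the same objects and a quasi-equivalence $\fY_\cA\colon\cA\to\cA^\natural$. If $\cA$ is strictly unital, then so is $\fY_\cA$, and $\cA$ and $\cA^\natural$ have the same zero objects.
\end{prop}

\begin{proof}
The non-empty words ending at $x$ span a right dg $C_\cA$-comodule $R_x$. Let $\cA^\natural(x,y)$ be the complex of comodule maps $R_x\to R_y$. These are the maps $w\mapsto\sum_{w'\neq\emptyset}\varphi(w')|w''$, for arbitrary linear maps $\varphi\colon R_x\to C^1_\cA(-,y)$ that preserve the source of a word. For $u\in C_\cA(x,y)$ define maps $R_x\to R_y$ by
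\[
\lambda(u)(w)=u|w,\qquad\tau(u)(w)=\sum_{w'\ne\emptyset}m(u|w')|w''\quad(u\ne\emptyset),\qquad\tau(\emptyset)=0.
\]
The formula for $b(u|w)$ says that $\partial\lambda=\lambda*\tau$, computed among all linear maps. Hence $0=\partial^2\lambda=\lambda*(\tau*\tau+\partial\tau)$. Since $\lambda(\emptyset)=\id$, induction on length gives $\partial\tau+\tau*\tau=0$. So $\tau$ defines an $A_\infty$ functor $\fY_\cA$. If $\cA$ is strictly unital, the formula shows that $\fY_\cA$ is too, and $R_x=0$ exactly when $x$ is a zero object.

The cone of $\fY_\cA^1\colon\cA(x,y)\to\cA^\natural(x,y)$ is
\[
\Gamma=\prod_z\Hom\bigl(C_\cA(z,x),C^1_\cA(z,y)\bigr),\qquad(D\varphi)(w)=\sum m(\varphi(w')|w'')-(-1)^{|\varphi|}\varphi(bw),
\]
the shifted copy of $\cA(x,y)$ being the value on $\emptyset_x$. Choose a cocycle $e$ representing the identity of $x$ and put $(h\varphi)(w)=(-1)^{|\varphi|}\varphi([e]|w)$. Then
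\[
\bigl((Dh+hD)\varphi\bigr)(w)=\sum_{w'\ne\emptyset}\varphi\bigl(m([e]|w')|w''\bigr)-(-1)^{|\varphi|}m\bigl(\varphi(\emptyset_x)|[e]|w\bigr).
\]
This map respects the filtration by length. On the quotient of length $0$ it is $[a]\mapsto[ae]$, and on the others it is induced by multiplying the leftmost letter by $e$. By the filtration argument it is a quasi-isomorphism. As it is null-homotopic, $\Gamma$ is acyclic. Thus $H(\fY_\cA)$ is an isomorphism, and in particular it is unital.
\end{proof}

A \emph{weak equivalence} is a closed prenatural transformation of degree $0$ whose components are invertible in $H^0(\cB)$. It induces a natural isomorphism between the functors on cohomology.

\begin{lem}\label{lem:we}
\begin{enumerate}
\item If $\fG$ is a quasi-equivalence, $\fG_*$ is a quasi-isomorphism on morphism complexes.
\item $H^0(\Func(\cA,\cB))$ has identities, and its isomorphisms are the classes of weak equivalences. In particular, $\approx$ is compatible with composition.
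\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the filtration argument. For (2), applying (1) to $\fY_\cB$ reduces us to a dg category $\cB$. Composition with a weak equivalence $\theta$ acts on \eqref{eq:gr} through the components $\theta_y$. It is therefore a quasi-isomorphism, and $\theta$ is invertible in $H^0$. The converse holds because $\theta\mapsto\theta_x$ is a dg functor. The last assertion follows, since $\fG_*$ and $\fK^*$ preserve weak equivalences.
\end{proof}

\subsection{Lifting along a quasi-equivalence}

\begin{prop}\label{prop:lift}
Let $\fG\colon\cB\to\cB'$ be a quasi-equivalence with $\cB'$ a dg category, and let $\fF\colon\cA\to\cB'$ be an $A_\infty$ functor. There is an $A_\infty$ functor $\fL\colon\cA\to\cB$ with $\fG\fL\approx\fF$. If $\fF$ and $\fG$ are in $\ACat$ and $(\cA,\cB)$ is not exceptional, then $\fL$ can be chosen strictly unital.
\end{prop}

\begin{proof}
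Choose objects $\fL x$ and cocycles $\theta_x\colon\fG\fL x\to\fF x$ that are invertible in $H^0(\cB')$. Extend them by zero to a prefunctor $\fL$ and a degree $0$ transformation $\theta\colon\fG\fL\to\fF$. We correct $\fL$ and $\theta$, one length at a time, until
\[
\delta:=b\fL-\fL b\qquad\text{and}\qquad\beta:=D\theta
\]
vanish. For any $\fL$ and $\theta$ we have
\begin{equation}\label{eq:bianchi}
b\delta+\delta b=0,\qquad D\beta=\theta*(\tau_\fG\delta).
\end{equation}
The second identity follows by expanding \eqref{eq:D} twice, because $\partial\tau_{\fG\fL}+\tau_{\fG\fL}*\tau_{\fG\fL}=-\tau_\fG\delta$.

Suppose that $\delta$ and $\beta$ vanish on words of length less than $n$; this holds for $n=1$. As $\delta$ is a coderivation, it maps the complex $V=C^n_\cA(x,y)$ to one-letter words. Put $\alpha=\pi\delta|_V$, and consider the quasi-isomorphism
\[
g\colon\cB(\fL x,\fL y)\to\cB'(\fG\fL x,\fF y),\qquad g(a)=\theta_y\,\fG^1(a).
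\]
On $V$, the identities \eqref{eq:bianchi} read $\partial\alpha=0$ and $\partial\beta=g\alpha$. Since $\Hom(V,g)$ has an acyclic cone, there are $\varphi$ of degree $1$ and $\psi$ of degree $0$ such that
\[
\alpha=\partial\varphi,\qquad\beta|_V=g\varphi+\partial\psi.
\]
Add $\varphi$ to $\tau_\fL|_V$ and subtract $\psi$ from $\theta|_V$. This changes $\alpha$ by $-\partial\varphi$ and $\beta|_V$ by $-g\varphi-\partial\psi$, and it does not affect shorter words. Doing so for all $x,y$ completes the inductive step. In the limit $\fL$ is an $A_\infty$ functor and $\theta$ is a weak equivalence. As $H(\fG)H(\fL)\cong H(\fF)$ and $H(\fG)$ is faithful, $H(\fL)$ is unital.

Now take the strictly unital case. If $x$ is a zero object, so is $\fF x$. Then $\cB$ has a contractible object, and hence a zero object, which we take as $\fL x$. We can therefore start the induction with linear maps $\fL^1$ that preserve identities. By Lemma~\ref{lem:deg}, $\alpha$ and $\beta$ kill degenerate words, so we may replace $V$ by its quotient by the subcomplex they span. Each correction then keeps $\fL$ strictly unital and $\theta$ normalized.
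\end{proof}

\begin{cor}\label{cor:whitehead}
Every quasi-equivalence $\fG\colon\cB\to\cB'$ is invertible in $\Q{\ACatc}$, and $\fG_*\colon\Func(\cA,\cB)\to\Func(\cA,\cB')$ is a quasi-equivalence.
\end{cor}

\begin{proof}
If $\cB'$ is a dg category, there is $\fL$ with $\fG\fL\approx\id$. Then $\fG\fL\fG\approx\fG$, so $\fL\fG\approx\id$ by Lemma~\ref{lem:we}(1). In general, apply this to $\fY_{\cB'}$ and $\fY_{\cB'}\fG$. The claim about $\fG_*$ follows from invertibility and Lemma~\ref{lem:we}(1).
\end{proof}

\subsection{The bar resolution}

Let $\cA$ and $\cB$ be dg categories, and write $\fV$ for the dg Yoneda embedding of $\cB$ in $\Mod(\cB)$.

\begin{prop}\label{prop:bar}
There is a small full dg subcategory $\widehat\cB\subset\Mod(\cB)$ such that $\fV\colon\cB\to\widehat\cB$ is a quasi-equivalence and the following hold.
\begin{enumerate}
\item Each $\fN\in\Func(\cA,\cB)$ admits a weak equivalence $\iota_\fN\colon\fV\fN\to\fS\fN$ to a dg functor $\fS\fN\colon\cA\to\widehat\cB$.
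\item For every dg functor $\fM\colon\cA\to\widehat\cB$, the map $f\mapsto f*\iota_\fN$ is an isomorphism of complexes
\[
\dgFun(\cA,\widehat\cB)(\fS\fN,\fM)\cong\Func(\cA,\widehat\cB)(\fV\fN,\fM).
\]
\item If $\fN$ is strictly unital, there is also a normalized weak equivalence from $\fV\fN$ to a dg functor $\fS'\fN\colon\cA\to\widehat\cB$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $N_y$ for the module $\fV\fN y$ and $\tau$ for $\tau_{\fV\fN}$. Define
\[
\fS\fN(x)=\bigoplus_{y,z}\cA(z,x)\otimes C_\cA(y,z)\otimes N_y,
\]
with $\cA$ acting on the first factor and $\cB$ on the last. The differential is determined by the Leibniz rule for the action of $\cA$ and by
\begin{equation}\label{eq:bar}
\begin{split}
d(\id\otimes w\otimes n)={}&\id\otimes bw\otimes n+(-1)^{|w|}\,\id\otimes w\otimes dn\\
&-\sum\pi(w')\otimes w''\otimes n+\sum(-1)^{|w'|}\,\id\otimes w'\otimes\tau(w'')n.
\end{split}
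\end{equation}
Put $\iota(w)(n)=\id\otimes w\otimes n$. Then \eqref{eq:bar} says precisely that $D\iota=0$. Applying $D$ again and using \eqref{eq:MC} for $\pi$ and $\tau$, we get $d^2\circ\iota=0$, whence $d^2=0$. As a graded functor, $\fS\fN$ is free on $C_\cA\otimes N$. So the map in (2) is bijective for every dg functor $\fM\colon\cA\to\Mod(\cB)$, and it is a chain map because $\iota$ is closed.

To see that $\iota_x\colon N_x\to\fS\fN(x)$ is a homotopy equivalence, define $\cB$-linear maps
\[
p(a\otimes w\otimes n)=\tau([a]|w)\,n,\qquad h(a\otimes w\otimes n)=\id\otimes([a]|w)\otimes n.
\]
Apply \eqref{eq:bar} to the word $[a]|w$, using
\[
b([a]|w)=-[da]|w-(-1)^{|a|}[a]|bw+(-1)^{|a|}\sum[a\,\pi(w')]|w''.
\]
All the terms of $dh(a\otimes w\otimes n)$ cancel against those of $hd(a\otimes w\otimes n)$, except the one where $\pi$ removes $[a]$ and the one where $\tau$ removes the whole word. Thus
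\[
dh+hd=\iota_xp-\id.
\]
It follows that $p$ is closed, since $\iota_x$ is injective unless $\fS\fN(x)=0$. Finally, $p\,\iota_x=\tau[\id_x]$ is homotopic to the identity, because $\fN$ is cohomologically unital.

If $\fN$ is strictly unital, the elements $a\otimes w\otimes n$ with $w$ degenerate span a graded subfunctor of $\fS\fN$. It is stable under $d$ by the cancellation in the proof of Lemma~\ref{lem:deg}, the two sums in \eqref{eq:bar} supplying the missing terms. It is also stable under $h$ and killed by $p$. So the quotient $\fS'\fN$ is a dg functor, and the transformation induced by $\iota$ is a normalized weak equivalence.

We take for $\widehat\cB$ the full subcategory on the representable modules and on all the modules $\fS\fN(x)$ and $\fS'\fN(x)$.
\end{proof}

\section{Equivalences of localizations}\label{sec:loc}

In this section $\CC$ is any one of $\dgCat$, $\ACat$ and $\ACatc$.

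\subsection{Equivalence between $\Ho{\CC}$ and $\Q{\ACatc}$}

\begin{lem}\label{lem:path}
Let $\fF,\fG\colon\cA\to\cB$ be in $\CC$, with $\cB$ a dg category, and let $\theta\colon\fF\to\fG$ be a weak equivalence. Assume that $\theta$ is strict if $\CC=\dgCat$, and normalized if $\CC=\ACat$. Then $\fF=\fG$ in $\Ho{\CC}$.
\end{lem}

\begin{proof}
The objects of the path dg category $P(\cB)$ are the degree $0$ cocycles $f\colon x\to y$ that are invertible in $H^0(\cB)$. A morphism of degree $n$ from $f$ to $f'\colon x'\to y'$ is a triple $(p,q,r)\in\cB(x,x')^n\oplus\cB(y,y')^n\oplus\cB(x,y')^{n-1}$, and
\begin{gather*}
d(p,q,r)=(dp,\,dq,\,-dr+f'p-qf),\\
(p',q',r')(p,q,r)=(p'p,\,q'q,\,r'p+(-1)^{|q'|}q'r).
\end{gather*}
The source and target dg functors $s,t\colon P(\cB)\to\cB$ have the common section $x\mapsto\id_x$, $p\mapsto(p,p,0)$. On morphisms, the kernel of $s$ is a shifted cone of $q\mapsto qf$, so it is acyclic. Hence $s$ and the section are quasi-equivalences, and $s=t$ in $\Ho{\CC}$.

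Define a prefunctor $\fT\colon\cA\to P(\cB)$ by $\fT x=\theta_x$ and $\tau_\fT(w)=(\tau_\fF(w),\tau_\fG(w),\theta(w))$ for $w\ne\emptyset$. On non-empty words, $\partial\tau_\fT+\tau_\fT*\tau_\fT=(0,0,-D\theta)=0$. So $\fT$ is an $A_\infty$ functor with $s\fT=\fF$ and $t\fT=\fG$. It is cohomologically unital because $s\fT$ is, and it lies in $\CC$ by the assumption on $\theta$.
\end{proof}

\begin{prop}\label{prop:key}
Let $\cA$ and $\cB$ be objects of $\CC$.
\begin{enumerate}
\item For every $\fF\in\ACatc(\cA,\cB)$ there are a quasi-equivalence $\fW\in\CC(\cB,\cB')$, with $\cB'$ a dg category, and $\fF'\in\CC(\cA,\cB')$ such that $\fW\fF\approx\fF'$.
\item If $\fF,\fG\in\CC(\cA,\cB)$ and $\fF\approx\fG$, then $\fF=\fG$ in $\Ho{\CC}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $\cA$ and $\cB$ are dg categories, take $\fW=\fV$ and $\fF'=\fS\fF$. Otherwise $\fY_\cA$ and $\fY_\cB$ are in $\CC$. Let $\fL$ be an inverse of $\fY_\cA$ up to $\approx$ (Corollary~\ref{cor:whitehead}) and put $\fN=\fY_\cB\fF\fL$. Then $(\fV\fY_\cB)\fF\approx(\fS\fN)\fY_\cA$.

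(2) Composing with $\fY_\cB$ if necessary, we may assume that $\cB$ is a dg category. Let $\theta\colon\fF\to\fG$ be a weak equivalence. For $\CC=\ACatc$, Lemma~\ref{lem:path} applies directly.

Let $\CC=\dgCat$. By Proposition~\ref{prop:bar}(2), the identity of $\fV\fF$ and $\fV_*\theta$ factor through $\iota_\fF$. This gives closed strict transformations
\[
\fV\fF\longleftarrow\fS\fF\longrightarrow\fV\fG,
\]
which are weak equivalences because $\iota_\fF$ and $\theta$ are. By Lemma~\ref{lem:path}, $\fV\fF=\fV\fG$ in $\Hqe$, and $\fV$ is invertible there.

Let $\CC=\ACat$. The pair $(\cA^\natural,\cA)$ is not exceptional, so lifting $\id_{\cA^\natural}$ along $\fY_\cA$ gives a strictly unital quasi-equivalence $\cA^\natural\to\cA$. Precomposing with it, we may assume that $\cA$ is a dg category. By Proposition~\ref{prop:bar}(3) and Lemma~\ref{lem:path}, $\fV\fF=\fS'\fF$ and $\fV\fG=\fS'\fG$ in $\Ho{\ACat}$. The dg functors $\fS'\fF\approx\fS'\fG$ are equal in $\Hqe$ by the previous case, hence also in $\Ho{\ACat}$.
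\end{proof}

\begin{thm}\label{thm:loc}
The functor $\CC\to\Q{\ACatc}$ induces an equivalence $\Phi\colon\Ho{\CC}\to\Q{\ACatc}$. Moreover, any two parallel morphisms of $\Ho{\CC}$ can be written as $\fW^{-1}\fF_1$ and $\fW^{-1}\fF_2$, with $\fF_1,\fF_2,\fW$ in $\CC$ and $\fW$ a quasi-equivalence.
\end{thm}

\begin{proof}
The functor $\Phi$ exists by Corollary~\ref{cor:whitehead}. It is essentially surjective by Proposition~\ref{prop:yoneda} and full by Proposition~\ref{prop:key}(1).

Let $\fF\colon\cA\to\cB$ and $\fK\colon\cA\to\cA'$ be in $\CC$, with $\fK$ a quasi-equivalence. Applying Proposition~\ref{prop:key}(1) to the morphism $\fF\fK^{-1}$ of $\Q{\ACatc}$, we find $\fW$ and $\fF'$ in $\CC$ with $\fW\fF\approx\fF'\fK$. By Proposition~\ref{prop:key}(2),
\[
\fF\fK^{-1}=\fW^{-1}\fF'\qquad\text{in }\Ho{\CC}.
\]
So inverses can be moved to the left in any zigzag, and every morphism of $\Ho{\CC}$ has the form $\fW^{-1}\fF$. Given parallel $\alpha_1,\alpha_2$, choose a quasi-equivalence $\fW_1$ such that $\fW_1\alpha_1$ comes from $\CC$, and then $\fW_2$ such that $\fW_2\fW_1\alpha_2$ does. Then $\fW=\fW_2\fW_1$ is a common denominator: $\alpha_i=\fW^{-1}\fF_i$. If $\Phi(\alpha_1)=\Phi(\alpha_2)$, then $\fF_1\approx\fF_2$, and $\alpha_1=\alpha_2$ by Proposition~\ref{prop:key}(2). Thus $\Phi$ is faithful.
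\end{proof}

The three functors $\Phi$ commute with those induced by $\dgCat\subset\ACat\subset\ACatc$, so the latter are equivalences too.

\subsection{The quotient of $\ACat$}

\begin{prop}\label{prop:su}
Let $\cA,\cB\in\ACat$. If $(\cA,\cB)$ is not exceptional, the inclusion $\Fun(\cA,\cB)\subset\Func(\cA,\cB)$ is a quasi-equivalence. If it is exceptional, $\Fun(\cA,\cB)$ is empty and $\Func(\cA,\cB)$ is not.
\end{prop}

\begin{proof}
In the first case, let $\fF\in\Func(\cA,\cB)$. Proposition~\ref{prop:key}(1) gives strictly unital $\fW$ and $\fF'$ with $\fW\fF\approx\fF'$. Proposition~\ref{prop:lift} gives a strictly unital $\fL$ with $\fW\fL\approx\fF'$. Then $\fL\approx\fF$ by Corollary~\ref{cor:whitehead}.

In the second case, a strictly unital functor would send a zero object of $\cA$ to a zero object of $\cB$. On the other hand, sending every object to a fixed contractible one, with $\tau_\fF=0$, defines a cohomologically unital functor $\fF$.
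\end{proof}

\begin{thm}\label{thm:strict}
The inclusion induces an equivalence $\Q{\ACatx}\to\Q{\ACatc}$. There is no equivalence between $\Q{\ACat}$ and $\Q{\ACatc}$.
\end{thm}

\begin{proof}
The functor is faithful by definition and full by Proposition~\ref{prop:su}. Let $\cK$ be the acyclic dg algebra $\K[\xi]/(\xi^2)$, with $|\xi|=-1$ and $d\xi=1$. For a dg category $\cB$, the product $\cB\times\cK$ has no zero objects and its projection to $\cB$ is a quasi-equivalence. With Proposition~\ref{prop:yoneda} this gives essential surjectivity.

For the second claim we count \emph{subterminal} objects, namely those that receive at most one morphism from each object. Let $\mathbf 0$ be the dg category consisting of one zero object. In $\Q{\ACat}$, the empty category, $\mathbf 0$ and $\cK$ are subterminal, because $\theta=0$ is a weak equivalence between any two parallel functors into them. They are pairwise non-isomorphic, as there is no strictly unital functor $\mathbf 0\to\cK$.

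Now let $\cB$ be a dg category that is subterminal in $\Q{\ACatc}$, and let $x\in\cB$. The dg functors $\K[t]\to\cB$ at $x$ given by $t\mapsto\id_x$ and $t\mapsto0$ are weakly equivalent. So $\id_x$ is conjugate to $0$ in $H^0(\cB)$, and $x$ is contractible. Thus $\cB$ is empty or quasi-equivalent to $\mathbf 0$. Hence $\Q{\ACatc}$ has at most two subterminal objects up to isomorphism, while $\Q{\ACat}$ has at least three.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\section{Internal Homs via $A_\infty$ functors}\label{sec:hom}

Fix a dg category $\cA$ and write $[\cA,\cB]$ for $\Func(\cA,\cB)$. The endofunctors $-\otimes\cA$ and $[\cA,-]$ of $\dgCat$ preserve quasi-equivalences, the second by Corollary~\ref{cor:whitehead}. So both descend to $\Hqe$.

\subsection{Currying and evaluation}

A dg functor $\alpha\colon\cX\otimes\cA\to\cB$ corresponds to a dg functor
\[
\alpha^\flat\colon\cX\to\dgFun(\cA,\cB)\subset[\cA,\cB].
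\]
Put $\eta_\cX=(\id_{\cX\otimes\cA})^\flat$. It is natural in $\cX$ for dg functors, hence for all morphisms of $\Hqe$. Therefore
\[
\Theta\colon\Hqe(\cX\otimes\cA,\cB)\to\Hqe(\cX,[\cA,\cB]),\qquad\Theta(\alpha)=[\cA,\alpha]\circ\eta_\cX,
\]
is natural in $\cX$ and $\cB$. For a dg functor $\alpha$ we have $\Theta(\alpha)=\alpha^\flat$.

By Proposition~\ref{prop:bar}(2), every $\theta\colon\fN\to\fN'$ in $[\cA,\cB]$ determines a unique strict transformation $\fS\theta$ with
\begin{equation}\label{eq:nat}
\fS\theta*\iota_\fN=\iota_{\fN'}*\fV_*\theta.
\end{equation}
By uniqueness, $\fS\colon[\cA,\cB]\to\dgFun(\cA,\widehat\cB)$ is a dg functor. So $\fS=\fE^\flat$ for a dg functor $\fE\colon[\cA,\cB]\otimes\cA\to\widehat\cB$. We set
\[
\ev=\fV^{-1}\fE\in\Hqe([\cA,\cB]\otimes\cA,\cB).
\]

\begin{lem}\label{lem:triangle}
The following equalities hold in $\Hqe$.
\begin{enumerate}
\item $\Theta(\ev)=\id_{[\cA,\cB]}$.
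\item $\ev\circ(\alpha^\flat\otimes\id_\cA)=\alpha$ for every dg functor $\alpha\colon\cX\otimes\cA\to\cB$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq:nat}, $\iota$ is a closed strict transformation between the dg functors $\fV_*,\fS\colon[\cA,\cB]\to[\cA,\widehat\cB]$. Its components $\iota_\fN$ are invertible in $H^0([\cA,\widehat\cB])$ by Lemma~\ref{lem:we}(2). So $\fV_*=\fS$ in $\Hqe$ by Lemma~\ref{lem:path}, and $\Theta(\ev)=\fV_*^{-1}\fS=\id$.

(2) For a dg functor $\fM\colon\cA\to\cB$, let $\varepsilon_\fM\colon\fS\fM\to\fV\fM$ be the strict weak equivalence with $\varepsilon_\fM*\iota_\fM=\id$. If $\theta\colon\fM\to\fM'$ is strict, then $\varepsilon_{\fM'}*\fS\theta=\fV_*\theta*\varepsilon_\fM$, since both sides are strict and give $\fV_*\theta$ when composed with $\iota_\fM$. Letting $\fM$ range over the values of $\alpha^\flat$, we obtain a strict weak equivalence $\fE\circ(\alpha^\flat\otimes\id_\cA)\to\fV\alpha$. Lemma~\ref{lem:path} concludes.
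\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Take $\cX=\cA_1$, $\cA=\cA_2$ and $\cB=\cA_3$. For $\beta\in\Hqe(\cX,[\cA,\cB])$, naturality in $\cX$ and Lemma~\ref{lem:triangle}(1) give $\Theta(\ev\circ(\beta\otimes\id_\cA))=\beta$. So $\Theta$ is surjective.

Suppose that $\Theta(\alpha_1)=\Theta(\alpha_2)$. By Theorem~\ref{thm:loc}, $\alpha_1$ and $\alpha_2$ have a common denominator. By naturality in $\cB$ we may therefore assume that they are dg functors. Then $\alpha_1=\alpha_2$ in $\Hqe$ by Lemma~\ref{lem:triangle}(2). So $\Theta$ is injective.

For naturality in $\cA$, let $\fK\colon\cA'\to\cA$ be a dg functor. The dg functor $\fK^*\colon[\cA,\cB]\to[\cA',\cB]$ is natural in $\cB$, and $\fK^*\eta_\cX=(\id_\cX\otimes\fK)^\flat$. Hence $\fK^*\circ\Theta(\alpha)=\Theta(\alpha\circ(\id_\cX\otimes\fK))$. If $\fK$ is a quasi-equivalence, this identity and the ordinary Yoneda lemma show that $\fK^*$ is invertible in $\Hqe$. Naturality thus extends to all morphisms of $\Hqe$.

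Finally, by Proposition~\ref{prop:su}, the inclusion $\Fun(\cA,\cB)\subset[\cA,\cB]$ is an isomorphism in $\Hqe$ if $(\cA,\cB)$ is not exceptional. If the pair is exceptional, the first dg category is empty and the second is not, so they are not isomorphic.\qed

\end{document}
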